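\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bN}{{\mathbb N}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\tg}{{\tilde{\mathfrak g}}}
\newcommand{\frc}{{\mathfrak c}}
\newcommand{\frt}{{\mathfrak t}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\frs}{{\mathfrak s}}
\newcommand{\frL}{{\mathfrak L}}
\newcommand{\frgl}{{\mathfrak{gl}}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\tB}{{\widetilde{\mathcal B}}}
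\newcommand{\cH}{{\mathcal H}}
\newcommand{\tH}{{\widetilde{\mathcal H}}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\oM}{{\overline M}}
\newcommand{\ev}{{\mathrm{ev}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[The extended Magic Square in characteristic $0$]{A counterpart in characteristic $0$ of the extended Freudenthal Magic Square}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ten of the eleven Lie superalgebras in the extended Freudenthal Magic
Square do not come from Lie superalgebras of characteristic $0$. It is
shown that all of them come from quantum groups of characteristic $0$:
the coordinate ring of the corresponding supergroup is the special
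fibre of a coquasitriangular Hopf superalgebra which is free over
$\bZ_3[\zeta]$, where $\zeta$ is a primitive cube root of unity. The
proof uses no classification, and it applies in any odd characteristic
to the finite dimensional contragredient Lie superalgebras over the
prime field without isotropic even roots.
\end{abstract}

\maketitle

\section{Introduction}

In 2006, Cunha and Elduque \cite{CE} used the composition
superalgebras of characteristic $3$ to add two rows and two columns to
Freudenthal's Magic Square. They described the eleven new entries
$\frg(S,S')$ by means of Cartan matrices, and observed that only one of
them, $\mathfrak{psl}(2,2)$, has an analogue in Kac's list \cite{Kac}.
The other ten account for most of the exceptions in the classification
of the finite dimensional contragredient Lie superalgebras in odd
characteristic \cite{BGL}. They were later obtained from the
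exceptional Lie algebras by semisimplification \cite{Kannan,DES}, a
process that takes place within characteristic $3$.

\smallskip

There has been a hint that these superalgebras do have an origin in
characteristic $0$. Heckenberger's list of finite dimensional Nichols
algebras of diagonal type \cite{H09} contains sporadic entries, and
Andruskiewitsch and Angiono found, by comparing the two
classifications, that many of them have the same root systems as the
exceptional modular Lie superalgebras \cite{AA}. Angiono
\cite[\S 1.4]{Ang} suggested that the central subalgebras he attached to
these Nichols algebras should be related to the modular Lie
superalgebras. The model for such a relation is Lusztig's work
\cite{Lus}: a quantum group at a $p^{\text{th}}$ root of unity reduces,
modulo a prime over $p$, to the hyperalgebra of a reductive group.
Lusztig's construction starts from a generic parameter, and so do its
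recent extensions to superalgebras \cite{AV,DL}. The sporadic Nichols
algebras exist only at isolated roots of unity, so no generic parameter
is available for them.

The aim of this paper is to establish the relation nevertheless, and at
the level of the whole supergroup.

\smallskip

Let $p$ be an odd prime, $k=\mathbb F_p$, $\zeta$ a primitive
$p^{\text{th}}$ root of unity, $\cO=\bZ_p[\zeta]$ and $\pi=\zeta-1$, so
that $\cO/\pi\cO=k$. A \emph{braided lift} of an affine supergroup $G$
over $k$ is a Hopf superalgebra $\cA$ over $\cO$, free as an
$\cO$-module, together with an isomorphism $\cA/\pi\cA\cong k[G]$ and a
coquasitriangular structure $\mathbf r:\cA\otimes\cA\to\cO$ congruent to
$\varepsilon\otimes\varepsilon$ modulo $\pi$. Thus the comodules of
$\cA$ form a flat family of braided categories, whose special fibre is
the symmetric category of representations of $G$ and whose generic
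fibre has characteristic $0$.

\begin{theorem}\label{th:main}
Let $B=(b_{ij})$ be a symmetric indecomposable matrix over $k$ of size
$n\geq 2$ and rank at least $n-1$, and let
$\tau\subseteq\{1,\ldots,n\}$. Put $|i|=1$ for $i\in\tau$ and $|i|=0$
otherwise. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] The centerless contragredient Lie superalgebra
$\frg=\frg(B,\tau)/\frc$ is finite dimensional and has no isotropic even
roots.
\item[(b)] The Nichols algebra $\cB$ with braiding matrix
$q_{ij}=(-1)^{|i||j|}\zeta^{b_{ij}}$ is finite dimensional.
\end{enumerate}
If they hold, there is a connected algebraic supergroup $G$ over $k$
with $\Lie G=\frg$, whose even part is split reductive with the root
lattice of $\frg$ as character lattice, and $G$ has a braided lift.
\end{theorem}

The theorem applies to the eleven entries of the extended Magic Square
(Theorem \ref{th:square}). The equivalence of (a) and (b) could be read
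off from the two classifications; here it is proved directly. The new
content is the lift. Its construction also shows that $\cB$ is a flat
deformation of the dual of the restricted enveloping algebra of a
maximal nilpotent subalgebra of $\frg$, and it identifies the reduction
of Angiono's central subalgebra of the positive part (Corollary
\ref{co:center}). The Brown (super)algebras with isotropic even roots
are not covered, and no uniqueness of the lift is claimed.

\smallskip

The lift is obtained from the construction of Faddeev, Reshetikhin and
Takhtajan \cite{FRT}, applied to the braiding on one simple module for
the double of $\cB$. The difficulty is to control its reduction modulo
$\pi$, as its relations are not known. The reduction is bounded from
above by the first order term of the $R$-matrix, which is a Casimir
element, as in Drinfeld's classical limit. It is bounded from below by
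the Hilbert series of Angiono's distinguished pre-Nichols algebra. The
two bounds agree. Reduction modulo $p$ of Nichols algebras has been used
before, for other purposes, in \cite{HMV}.

\smallskip

Section 2 fixes the notation and states the known results that are
needed. Section 3 recovers $\frg$ from the $R$-matrix and gives the
upper bound. Section 4 gives the lower bound and completes the proof of
Theorem \ref{th:main}. Section 5 is devoted to the extended Magic
Square.

\bigskip

\section{Contragredient Lie superalgebras and Nichols algebras}

Fix $(B,\tau)$ as in Theorem \ref{th:main}, and let $\bK$ be the field
of fractions of $\cO$. Tensor products follow the sign rule. The results
quoted below are stated in the literature for ordinary Hopf algebras;
one passes to Hopf superalgebras by removing the parity operator from
the group-like elements \cite{AAY}.

\subsection{The Lie superalgebra}

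Let $Q$ be the free abelian group on
$\Pi_0=\{\alpha_1,\ldots,\alpha_n\}$, with the $k$-valued form
$(\alpha_i,\alpha_j)=b_{ij}$ and the parity $|\alpha_i|=|i|$. Put
$X=Q\oplus\bZ\lambda$, with $\lambda$ even. As $\rank B\geq n-1$, the
form can be extended to $X$ so that it is nondegenerate on $X/pX$ and
$(\lambda,\alpha_i)\neq0$ for some $i$. Let $\frt=\Hom(X,k)$ and
$h_\mu=(\mu,\cdot)\in\frt$ for $\mu\in X$.

Denote by $\tg$ the $Q$-graded Lie superalgebra generated by the abelian
subalgebra $\frt$ and elements $e_i,f_i$ of degrees $\pm\alpha_i$, in
which
\begin{equation}\label{eq:chevalley}
[h,e_i]=h(\alpha_i)e_i,\qquad [h,f_i]=-h(\alpha_i)f_i,\qquad
[e_i,f_j]=\delta_{ij}h_{\alpha_i},
\end{equation}
and every nonzero graded ideal meets $\frt$. If $d\in\frt$ is given by
$d(Q)=0$ and $d(\lambda)=1$, then $\frg=\tg/kd$ (see \cite[\S 4]{CE}).
The \emph{roots} are the nonzero degrees that occur, and $\gamma$ is
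\emph{isotropic} if $(\gamma,\gamma)=0$. Write
$\tg=\frn^-\oplus\frt\oplus\frn^+$.

For $\beta\in Q$ put $q_\beta=(-1)^{|\beta|}\zeta^{(\beta,\beta)}$, and
let $N_\beta$ be its order. Note that $q_\beta=1$ if and only if $\beta$
is even and isotropic. As usual $(s)_q=1+q+\cdots+q^{s-1}$, and $\mu_p$
is the group generated by $\zeta$.

\begin{lemma}\label{le:units}
Let $q\in\pm\mu_p$ have order $N>1$, and let $x\in\mu_p$.
\begin{enumerate}
\item[(i)] For any $s\geq1$, $(s)_q(1-q^{s-1}x)/\pi$ is either $0$ or a
unit of $\cO$.
\item[(ii)] For $a<N$, the $\pi$-adic valuation of $(a)_q!$ is $0$ if
$N=2$ or $N=p$, and $\lfloor a/2\rfloor$ if $N=2p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\ne y\in\mu_p$, $(1-y)/\pi$ is a unit, and $1+y$ is a unit for all
$y\in\mu_p$. Now $(s)_q=(1-q^s)/(1-q)$. If $q\in\mu_p$, both $(s)_q$ and
$(1-q^{s-1}x)/\pi$ are zero or units. If $-q\in\mu_p$, then $1-q$ is a
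unit, one of $q^s$ and $q^{s-1}x$ lies in $\mu_p$, and the other lies in
$-\mu_p$. Both assertions follow.
\end{proof}

\subsection{Bases}

Let $\Pi$ be a basis of $Q$ and let $\beta\in\Pi$ satisfy
$q_\beta\neq1$. For $\beta\neq\gamma\in\Pi$ let $m_{\beta\gamma}$ be the
least $m\geq 0$ with
\[
(m+1)_{q_\beta}\bigl(1-q_\beta^{m}\zeta^{2(\beta,\gamma)}\bigr)=0 .
\]
The \emph{reflection} of $\Pi$ at $\beta$ is
$\{-\beta\}\cup\{\gamma+m_{\beta\gamma}\beta:\beta\neq\gamma\in\Pi\}$. A
\emph{base} is a basis obtained from $\Pi_0$ by successive reflections,
and $\Delta$ is the union of all the bases. Reflections are involutive
and preserve a splitting into two orthogonal subsets, so the Gram matrix
of any base is indecomposable.

\begin{theorem}[\cite{H06,CH}, see also \cite{HS}]\label{th:roots}
The algebra $\cB$ is finite dimensional if and only if $\Delta$ is
finite and $q_\beta\neq1$ for all $\beta\in\Delta$. In this case, for any
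base $\Pi$ and distinct $\beta,\gamma\in\Pi$,
\[
\Delta\subseteq\bN\Pi\cup-\bN\Pi,\qquad
\Delta\cap(\gamma+\bZ\beta)=\{\gamma+j\beta:0\leq j\leq m_{\beta\gamma}\}.
\]
There is a chain of bases $\Pi_0,\Pi_1,\ldots,\Pi_\ell=-\Pi_0$, where
$\Pi_j$ is the reflection of $\Pi_{j-1}$ at $\beta_j$, such that
$\beta_1,\ldots,\beta_\ell$ are the distinct elements of
$\Delta^+=\Delta\cap\bN\Pi_0$. The Hilbert series of $\cB$ is
$\prod_{\beta\in\Delta^+}(1-x^{N_\beta\beta})/(1-x^\beta)$.
\end{theorem}

\subsection{The double}

Let $U$ be the Hopf superalgebra over $\bK$ generated by group-like
elements $K_\mu$ ($\mu\in X$) and by $E_i,F_i$ of degrees $\pm\alpha_i$,
where the $E_i$ and the $F_i$ satisfy the relations of the Nichols
algebra, $K_\mu$ acts by conjugation on the degree $\nu$ by
$\zeta^{(\mu,\nu)}$, and
\begin{gather*}
[E_i,F_j]=\delta_{ij}\frac{K_{\alpha_i}-K_{-\alpha_i}}{\zeta-\zeta^{-1}},\\
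\Delta(E_i)=E_i\otimes1+K_{\alpha_i}\otimes E_i,\qquad
\Delta(F_i)=F_i\otimes K_{-\alpha_i}+1\otimes F_i .
\end{gather*}
Modules will be $X$-graded, with the component of weight $\nu$ having
parity $|\nu|$ and $K_\mu$ acting on it by $\zeta^{(\mu,\nu)}$. Let
$U_\cO$ be the Hopf $\cO$-subalgebra generated by the $E_i$, $F_i$ and
$K_\mu$.

Heckenberger's isomorphisms \cite[\S 6]{H10} read as follows in this
normalization. Suppose that elements $E_\gamma,F_\gamma$
($\gamma\in\Pi$) present the algebra $U$ as above, with $\Pi$ in place
of $\Pi_0$, and let $q_\beta\ne1$, $\beta\in\Pi$. Then the same holds for
the reflection of $\Pi$ at $\beta$, with the elements
\begin{equation}\label{eq:lusztig}
\begin{aligned}
E'_{-\beta}&=F_\beta K_\beta,&
E'_{\gamma+m\beta}&=(\ad E_\beta)^mE_\gamma,\\
F'_{-\beta}&=\pm K_{-\beta}E_\beta,\qquad&
F'_{\gamma+m\beta}&=\pm\kappa^{-1}(\ad F_\beta)^mF_\gamma .
\end{aligned}
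\end{equation}
Here $m=m_{\beta\gamma}$, $\ad$ denotes a supercommutator deformed by a
power of $\zeta$, and
\[
\kappa=\prod_{s=1}^m
\frac{(s)_{q_\beta}\bigl(1-q_\beta^{s-1}\zeta^{2(\beta,\gamma)}\bigr)}
{\zeta-\zeta^{-1}} .
\]
The old generators are given in terms of the new ones by formulas of the
same kind. By the choice of $m$ and Lemma \ref{le:units}, $\kappa$ is a
unit. Hence \emph{the generators attached to any base, together with the
$K_\mu$, generate $U_\cO$}.

\smallskip

Assume for the rest of this section that $\cB$ is finite dimensional.
The chain in Theorem \ref{th:roots} provides root vectors
$E_\beta,F_\beta\in U_\cO$ for $\beta\in\Delta^+$. The finite
dimensional $U$-modules form a rigid braided category, with braiding
$c=\sigma\circ D\circ\Theta$. Here $\sigma$ is the signed flip, $D$ acts
by $\zeta^{(\mu,\nu)}$ on the product of the weight spaces $\mu$ and
$\nu$ and, by \cite[\S 4]{AY}, $\Theta$ is an ordered product
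\begin{equation}\label{eq:theta}
\Theta=\prod_{\beta\in\Delta^+}\ \sum_{a=0}^{N_\beta-1}
u_{\beta,a}\frac{\pi^a}{(a)_{q_\beta}!}\,F_\beta^a\otimes E_\beta^a ,
\end{equation}
where the $u_{\beta,a}$ are units and $u_{\beta,0}=1$. (The factor
$\pi^a$ comes from the denominator $\zeta-\zeta^{-1}$ in the
normalization of $F_\beta$.)

These modules are the same as the finite dimensional Yetter--Drinfeld
modules over $\cH=\cB\#\bK[X]$ on which $\bK[X]$ acts as prescribed
above \cite{HS}. The action is that of the $E_i$ and $K_\mu$, the
coaction encodes the grading and the action of the $F_i$, and $c$ is the
Yetter--Drinfeld braiding. Symmetrically, the elements $F_iK_{\alpha_i}$
generate the Nichols algebra for $\zeta^{-1}$, and the same modules are
Yetter--Drinfeld modules over its bosonization, with the braiding
$c^{-1}$.

\subsection{The distinguished pre-Nichols algebra}

An element $\beta$ of a base $\Pi$ is a \emph{Cartan root} if
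$q_\beta^{m_{\beta\gamma}}\zeta^{2(\beta,\gamma)}=1$ for all
$\beta\neq\gamma\in\Pi$. In the present situation the Cartan roots are
exactly the nonisotropic ones. Indeed, if $(\beta,\beta)\neq0$ the powers
of $q_\beta$ contain $\mu_p$, while if $q_\beta=-1$ there is a
$\gamma\in\Pi$ with $(\beta,\gamma)\neq0$.

\begin{theorem}[{\cite[\S\S 3--4]{Ang}}]\label{th:prenichols}
There is a $Q$-graded braided Hopf algebra $\tB$, generated by primitive
elements $x_1,\ldots,x_n$ with braiding matrix $(q_{ij})$, and a braided
Hopf subalgebra $Z$ with these properties. The algebra $Z$ is a quantum
polynomial algebra on elements $z_\beta$ of degree $N_\beta\beta$, one
for each positive Cartan root; each $z_\beta$ commutes with the
homogeneous elements of $\tB$ up to the braiding; $\tB$ is free over
$Z$; and $\tB/\tB Z^+=\cB$.
\end{theorem}

Here $N_\beta\beta$ is even and lies in $pQ$, so its braiding with any
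weight is trivial. Thus $Z$ is a central polynomial subalgebra. Put
\[
\Phi=\Delta\cup\{2\beta:\beta\in\Delta\text{ odd and nonisotropic}\},
\qquad \Phi^+=\Phi\cap\bN\Pi_0 .
\]
The elements of $\Delta$ are primitive in $Q$, so this union is disjoint
and $\Phi\cap pQ=\emptyset$. The degrees of the $z_\beta$ are the
elements $p\gamma$ with $\gamma\in\Phi^+$ even, and the Hilbert series
of $\tB$ is
\begin{equation}\label{eq:hilbert}
\prod_{\gamma\in\Phi^+\text{ even}}\frac1{1-x^\gamma}\
\prod_{\gamma\in\Phi^+\text{ odd}}(1+x^\gamma).
\end{equation}

\bigskip

\section{The Lie superalgebra of the $R$-matrix}

To begin with, $\cB$ is not assumed to be finite dimensional. Let $M$ be
the simple $U$-module with highest weight $\lambda$ and highest weight
vector $v$. The submodule $M_\cO=U_\cO v$ is spanned by the monomials in
the $F_i$ applied to $v$, so it is a lattice in each weight space. Put
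$\oM=M_\cO/\pi M_\cO$.

If $E_i$ or $F_i$ acts trivially on $M$, then $\alpha_i$ is orthogonal to
all the weights of $M$. If not, $\alpha_i$ is a difference of weights.
Since $(\lambda,\alpha_i)\neq0$ for some $i$ and $B$ is indecomposable,
it follows that \emph{all the $E_i$ and $F_i$ act nontrivially and the
weights of $M$ generate $X$}. In particular $\frt$ acts faithfully on
$\oM$ through the grading, with $d$ acting as the identity.

On $\oM$ each $K_\mu$ acts as $1$, and
$(K_\beta-K_{-\beta})/(\zeta-\zeta^{-1})$ acts as $h_\beta$. Thus the
operators $e_i,f_i$ induced by $E_i,F_i$ satisfy \eqref{eq:chevalley}.
Let $\frL\subseteq\frgl(\oM)$ be the Lie superalgebra generated by these
operators and $\frt$. Then $\tg$ is the quotient of $\frL$ by the largest
graded ideal that meets $\frt$ trivially.

Modulo $\pi$, the formulas \eqref{eq:lusztig} involve only Lie brackets.
Hence, for any base $\Pi$, the operators $e_\beta,f_\beta$ induced by
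$E_\beta,F_\beta$ ($\beta\in\Pi$) lie in $\frL$, generate it together
with $\frt$, and satisfy \eqref{eq:chevalley} for $\Pi$. Moreover,
\begin{equation}\label{eq:ef}
[e_\beta,f_\beta]=h_\beta\neq0 ,
\end{equation}
because $\beta$ is primitive and the form is nondegenerate on $X/pX$.

\begin{proposition}\label{pr:casimir}
Conditions {\rm(a)} and {\rm(b)} in Theorem \ref{th:main} are equivalent.
If they hold, then:
\begin{enumerate}
\item[(i)] $\frL=\tg$, its set of roots is $\Phi$, and its root spaces
are one dimensional.
\item[(ii)] The braiding preserves tensor products of $U_\cO$-stable
lattices, and $c\equiv\sigma\pmod\pi$ on them.
\item[(iii)] On $M_\cO\otimes M_\cO$, the reduction modulo $\pi$ of
$(c^2-1)/\pi$ is a tensor $\Omega=\sum_a x_a\otimes y_a$, where
$\{x_a\}$ and $\{y_a\}$ are bases of $\tg$.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a). By \eqref{eq:ef}, any element $\beta$ of any base is a root
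of $\frg$. Hence $q_\beta\neq1$ and $\Delta$ is finite, so (b) holds by
Theorem \ref{th:roots}.

Assume (b), so that $M$ is finite dimensional. For an odd nonisotropic
$\beta\in\Delta^+$ put $e_{2\beta}=e_\beta^2$ and
$f_{2\beta}=f_\beta^2$. These elements lie in $\frL$, and
\begin{equation}\label{eq:ef2}
[e_{2\beta},f_{2\beta}]=-(\beta,\beta)h_\beta\neq0 .
\end{equation}
By Lemma \ref{le:units}(ii), the coefficient of
$F_\beta^a\otimes E_\beta^a$ in \eqref{eq:theta} has valuation $a$ if
$N_\beta\in\{2,p\}$, and $\lceil a/2\rceil$ if $N_\beta=2p$. This proves
(ii). It also shows that the terms of valuation $1$ are indexed by
$\Phi^+$. Therefore
\[
\Omega=\Omega_0+\sum_{\gamma\in\Phi^+}u_\gamma
\bigl(f_\gamma\otimes e_\gamma+(-1)^{|\gamma|}e_\gamma\otimes f_\gamma\bigr),
\qquad 0\neq u_\gamma\in k,
\]
where $\Omega_0\in\frt\otimes\frt$ acts by $2(\mu,\nu)$ and so is
nondegenerate. The operators $e_\gamma,f_\gamma$ are nonzero by
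\eqref{eq:ef} and \eqref{eq:ef2}, and they have distinct degrees. Hence
$\Omega=\sum x_a\otimes y_a$ for two bases of the subspace
\[
\frs=\frt\oplus\bigoplus_{\gamma\in\Phi^+}(ke_\gamma\oplus kf_\gamma)
\subseteq\frL .
\]

Let $y\in\frgl(\oM)$ be such that $y\otimes1+1\otimes y$ commutes with
$\Omega$. Then $\sum[y,x_a]\otimes y_a\in\frs\otimes\frgl(\oM)$, and so
$[y,\frs]\subseteq\frs$. This applies to the $e_i$ and $f_i$, because
$c^2$ commutes with $U_\cO$, and to the elements of $\frt$. Thus $\frs$
is an ideal of $\frL$ that contains its generators, and $\frs=\frL$.

By \eqref{eq:ef} and \eqref{eq:ef2}, any nonzero graded ideal of $\frs$
meets $\frt$. Hence $\frL=\tg$, which gives (i) and (iii). Finally, no
even element of $\Phi$ is isotropic, so (a) holds.
\end{proof}

From now on (a) and (b) are assumed, and $\tg$ is regarded as a
subalgebra of $\frgl(\oM)$.

\begin{lemma}\label{le:schur}
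The centralizer of $\tg$ in $\frgl(\oM)$ consists of the scalars.
\end{lemma}
\begin{proof}
Let $\Pi$ be a base and let $w$ be a weight vector such that
$U_\cO w=M_\cO$ and $E_\gamma w=0$ for all $\gamma\in\Pi$. Let $\mu$ be
its weight, take $\beta\in\Pi$, and let $a$ be maximal with
$w'=F_\beta^aw\neq0$. The commutation relation gives
$E_\beta F_\beta^sw=\kappa_sF_\beta^{s-1}w$ where, up to a root of unity,
\[
\kappa_s=\frac{(s)_{q_\beta}
\bigl(1-q_\beta^{s-1}\zeta^{-2(\beta,\mu)}\bigr)}{\zeta-\zeta^{-1}} .
\]
For $1\leq s\leq a$ this is nonzero, since otherwise $F_\beta^sw$ would
generate a proper submodule of $M$. By Lemma \ref{le:units} it is a
unit, and so $U_\cO w'=M_\cO$. Also, $w'$ is annihilated by the raising
generators of the reflected base: by $E'_{-\beta}$ because of the choice
of $a$, and by the others because the weights of $M$ lie in
$\mu-\bN\Pi$.

Following the chain from $\Pi_0$ to $-\Pi_0$, one finds that $M_\cO$ is
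generated by a vector $v'$ of lowest weight. Let $y\neq0$ be a
homogeneous element of degree $\nu$ in the centralizer. It does not
annihilate the image of $v$, so $\nu\in-\bN\Pi_0$. It does not annihilate
the image of $v'$, so $\nu\in\bN\Pi_0$. Thus $\nu=0$, and $y$ acts by a
scalar on the highest weight line, which generates $\oM$.
\end{proof}

\begin{proposition}\label{pr:normalizer}
The subalgebra $\tg$ is its own normalizer in $\frgl(\oM)$. In
particular, any $y\in\frgl(\oM)$ that annihilates $\Omega$ lies in $\tg$.
\end{proposition}
\begin{proof}
Let $y$ be an element of degree $\nu\in Q$ in the normalizer. If
$\nu\notin pQ$, there is an $h\in\frt$ with $h(\nu)=1$, and
$y=[h,y]\in\tg$. If $\nu=0$, then $[y,e_i]=c_ie_i$ and
$[y,f_i]=-c_if_i$ for some scalars $c_i$. Subtracting a suitable element
of $\frt$ one gets an element of the centralizer, so $y\in\frt$ by Lemma
\ref{le:schur}.

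Suppose now that $0\neq\nu\in pQ$. Then $[y,\frt]=0$, and by Lemma
\ref{le:schur} it is enough to prove that $[y,\tg]=0$. Assume the
contrary. For each base $\Pi$ there is then a $\beta\in\Pi$ such that
$\nu+\beta$ or $\nu-\beta$ is a root. The coordinates of a root in $\Pi$
have a common sign, and those of $\nu$ are multiples of $p$. Hence
$\nu\in\bN\Pi$ or $\nu\in-\bN\Pi$. This sign changes at some step of the
chain from $\Pi_0$ to $-\Pi_0$, while a reflection at $\beta$ changes
only the coordinate at $\beta$. Therefore there are a base $\Pi$ and a
$\beta\in\Pi$ with $\nu=m\beta$, where $m$ is a positive multiple of $p$.

For $\beta\neq\gamma\in\Pi$, $m\beta-\gamma$ is not a root, so
$[y,f_\gamma]=0$. Let us check that $[y,f_\beta]=0$ too. Otherwise
$(m-1)\beta\in\Phi$, which forces $m=p=3$, $\beta$ odd and nonisotropic,
and $[y,f_\beta]=ce_\beta^2$ with $c\neq0$. Choose
$\beta\neq\gamma\in\Pi$ with $(\beta,\gamma)\neq0$. As $q_\beta$ has order
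$6$, $m_{\beta\gamma}$ is $2$ or $4$.
\begin{itemize}
\item If $m_{\beta\gamma}=2$, then $\gamma+3\beta$ is not a root, so
$[y,e_\gamma]=0$ and
$0=[y,[f_\beta,e_\gamma]]=c(\ad e_\beta)^2e_\gamma$. But
$(\ad e_\beta)^2e_\gamma$ is a generator for the reflected base, which is
nonzero by \eqref{eq:ef}.

\item If $m_{\beta\gamma}=4$, then $(\beta,\beta)+2(\beta,\gamma)=0$. If
$\gamma$ is isotropic, it is odd, and $\beta+\gamma$ is an isotropic even
root, against (a). If not, $\beta$ and $\gamma$ are both Cartan roots, and
the reflections at them preserve their Gram matrix and their parities.
Since $m_{\beta\gamma}m_{\gamma\beta}\geq4$, alternating these
reflections gives infinitely many roots.
\end{itemize}
Thus $[y,f_\gamma]=0$ for all $\gamma\in\Pi$. Each $[y,e_\gamma]$ is then
an element of positive degree, relative to $\Pi$, that is annihilated by
all the $\ad f_{\gamma'}$. It generates an ideal that meets $\frt$
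trivially, so it is zero. Hence $[y,\tg]=0$, a contradiction.

The last assertion follows because an element that annihilates $\Omega$
normalizes $\tg$, as in the proof of Proposition \ref{pr:casimir}.
\end{proof}

\bigskip

\section{The quantum supergroup}

The lower bound rests on the fact that the coaction on $M$ can be lifted
to the infinite dimensional Hopf superalgebra $\tH=\tB\#\bK[X]$. Its
group-like elements will be denoted by $g_\mu$.

\begin{proposition}\label{pr:lift}
The coaction of $\cH$ on $M$ lifts to a coaction of $\tH$ that makes $M$
a Yetter--Drinfeld module over $\tH$, with the action given by the
projection $\tH\to\cH$.
\end{proposition}
\begin{proof}
Let $\nu$ be the lowest weight of $M$, and let $\bK_\nu$ be the
corresponding weight space. The induced module
$\widetilde W=\tH\otimes_{\bK[X]}\bK_\nu$ is a Yetter--Drinfeld module,
with the coaction determined by $\delta(1\otimes1)=g_\nu\otimes(1\otimes1)$
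and the compatibility condition
\begin{equation}\label{eq:YD}
\delta(hw)=\pm h_{(1)}w_{(-1)}S(h_{(3)})\otimes h_{(2)}w_{(0)} .
\end{equation}
The subalgebra $C$ generated by $Z$ and the $g_\mu^{\pm1}$, with $\mu$ a
degree of $Z$, is an even central Hopf subalgebra of $\tH$. For
$h\in C^+$, the right hand side of \eqref{eq:YD} is congruent to
$h_{(1)}S(h_{(2)})w_{(-1)}\otimes w_{(0)}=0$ modulo
$\tH\otimes C^+\widetilde W$. Hence
\[
W=\widetilde W/C^+\widetilde W=\cB\otimes\bK_\nu
\]
is a Yetter--Drinfeld module over $\tH$ whose action factors through
$\cH$. Projecting the coaction makes $W$ a $U$-module that maps onto
$M$.

Let $\cE$ be the image of $U$ in $\End W$, and $J$ its Jacobson radical,
which is graded. As $W$ is cyclic over the local algebra $\cB$, it has a
unique maximal submodule. Thus $W/JW=M$, and it must be shown that $JW$
is an $\tH$-subcomodule.

The graded dual $\tB^*$ acts on $W$ by
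$\varphi\cdot w=\varphi(w_{(-1)})w_{(0)}$, where
$\varphi(bg_\mu)=\varphi(b)$. A graded subspace is a subcomodule if it is
stable under this action. Put $I=\tB Z^+$. Then $\cB^*$ is the
annihilator of $I$, and $\cE$ is generated by the $E_i$, the $K_\mu$ and
$\cB^*$. Since $\tB$ is free over $Z$, the $z_\beta$ give a basis of
$I/\tB^+Z^+$. Choose homogeneous $\varphi_\beta\in\tB^*$ that vanish on
$\tB^+Z^+$ and satisfy $\varphi_\beta(z_\gamma)=\delta_{\beta\gamma}$.
They are even and their degrees lie in $pQ$.

For $z\in Z^+$ one has
$\Delta(z)\in z\otimes1+1\otimes z+Z^+\otimes Z^+$. Hence, for
$\psi\in\cB^*$, the product $\psi\varphi_{\beta_1}\cdots\varphi_{\beta_j}$
vanishes on $I^{j+1}$. On $I^j/I^{j+1}\cong\cB\otimes S^j(Z^+/(Z^+)^2)$ it
is the tensor product of $\psi$ and the symmetric product of the
$\varphi_{\beta_i}$. In characteristic $0$ these span the dual of
$I^j/I^{j+1}$. So $\tB^*$ is generated by $\cB^*$ and the
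$\varphi_\beta$.

Let us check that $[\varphi,\cE]\subseteq\cE$ for $\varphi=\varphi_\beta$.
\begin{itemize}
\item $\varphi$ commutes with the $K_\mu$, because its degree is in $pQ$.

\item For $\psi\in\cB^*$, $b\in\tB$ and $z\in Z^+$, both $\varphi\psi$ and
$\psi\varphi$ take the value $\psi(b)\varphi(z)$ on $bz$. Hence
$[\varphi,\psi]\in\cB^*$.

\item By \eqref{eq:YD},
\begin{multline*}
\qquad\delta(E_iw)=x_iw_{(-1)}\otimes w_{(0)}
\pm g_{\alpha_i}w_{(-1)}\otimes E_iw_{(0)}\\
\mp g_{\alpha_i}w_{(-1)}g_{-\alpha_i}x_i\otimes K_{\alpha_i}w_{(0)} .
\end{multline*}
Apply $\varphi$ to the first factor. The middle term gives exactly
$E_i(\varphi\cdot w)$, since $\varphi$ is even of degree in $pQ$. The
other two give the actions of $\varphi(x_i\,\cdot)$ and
$\varphi(\cdot\,x_i)$, up to scalars and factors $K_\mu$. These
functionals vanish on $I$, so $[\varphi,E_i]\in\cE$.
\end{itemize}
Thus $\ad\varphi$ is a derivation of the finite dimensional algebra
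$\cE$. In characteristic $0$ a derivation preserves the radical
\cite[\S 3.3]{Dix}, so $\varphi JW\subseteq JW$. Therefore $JW$ is stable
under $\tB^*$.
\end{proof}

\medskip

Put $M_0=M$ and $M_{j+1}=M_j^*$, each with the lattice dual to that of the
previous one. Let $A_\bK$ be the superalgebra generated by the matrix
coefficients $t^{(j)}_{ab}$ of the $M_j$, subject to the relations
expressing that the evaluations, the coevaluations and the braidings
$c_{M_i,M_j}$ are comodule maps. By the usual reconstruction
\cite{FRT}, \cite[Chapter 9]{Majid}, $A_\bK$ is a coquasitriangular Hopf
superalgebra. Its antipode takes $t^{(j)}$ to the transpose of
$t^{(j+1)}$, and the values of $\mathbf r$ on the generators are the
entries of the $R$-matrices.

Take the coefficients relative to bases of the lattices consisting of
weight vectors, and let $A\subseteq A_\bK$ be the $\cO$-subalgebra that
they generate. It is a torsion free Hopf superalgebra. By Proposition
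\ref{pr:casimir}(ii), $\mathbf r(A,A)\subseteq\cO$,
$\mathbf r\equiv\varepsilon\otimes\varepsilon\pmod\pi$, and $A/\pi A$ is
supercommutative. Hence its antipode is an involution, and it is
generated by $t^{(0)}$ and $t^{(1)}$. That is,
\[
A/\pi A=k[\Gamma]
\]
for a closed subgroup superscheme $\Gamma$ of $\GL(\oM)$.

\begin{theorem}\label{th:Gamma}
The Lie superalgebra of $\Gamma$ is $\tg$, and $\Gamma_\ev$ is smooth.
\end{theorem}
\begin{proof}
The endomorphism $(c^2-1)/\pi$ of $M_\cO\otimes M_\cO$ is a map of
$A$-comodules, because $A$ is torsion free. So $\Gamma$ fixes $\Omega$,
and $\Lie\Gamma\subseteq\tg$ by Proposition \ref{pr:normalizer}.

By Proposition \ref{pr:lift}, all the $M_j$ are Yetter--Drinfeld modules
over $\tH$. Their braidings are the given ones, since the action factors
through $\cH$. This yields a Hopf map $A_\bK\to\tH$. Let $P$ be the image
of $A$. If $\mu_a$ are the weights of the basis of $M_\cO$, the image
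$t_{ab}$ of $t^{(0)}_{ab}$ lies in $\tB_{\mu_a-\mu_b}\,g_{\mu_b}$. The
diagonal coefficients of $M$ and $M^*$ are the $g_{\pm\mu_a}$, so $P$
contains $\cO[X]$.

The subalgebra generated by $\cO[X]$ and the $t_{ab}$ is a graded
bialgebra whose component of degree zero is a Hopf algebra. Hence it is
stable under the antipode, and it equals $P$. Therefore
\[
P=\cN\#\cO[X],
\]
where $\cN\subseteq\tB$ is generated by the finitely many homogeneous
elements $t_{ab}g_{-\mu_b}$. In particular, each homogeneous component of
$\cN$ is finitely generated. As each $F_i$ acts nontrivially on $M$, $\cN$
contains a nonzero multiple of each $x_i$. So $\cN$ is a lattice in
$\tB$, and $\cN/\pi\cN$ has the Hilbert series \eqref{eq:hilbert}.

The quotient $P/\pi P$ of $k[\Gamma]$ is the coordinate ring of a closed
subgroup $N^-\rtimes T$ of $\Gamma$. Here $T$ is the torus with character
group $X$, and $k[N^-]=\cN/\pi\cN$. The elements of $\Lie N^-$ lower the
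weights of $\oM$ and lie in $\tg$, so $\Lie N^-\subseteq\frn^-$. Now
$k[N^-]$ is a connected graded supercommutative algebra, and hence a
quotient of the free supercommutative algebra on $(\Lie N^-)^*$. But
\eqref{eq:hilbert} is the Hilbert series of the free supercommutative
algebra on $(\frn^-)^*$. It follows that $\Lie N^-=\frn^-$, that
$k[N^-]$ is free supercommutative, and that $N^-_\ev$ is smooth.

Interchanging the roles of the $E_i$ and the $F_i$ replaces $c$ by
$c^{-1}$, which does not change $A_\bK$. The same argument then gives a
closed subgroup $N^+$ of $\Gamma$ with $\Lie N^+=\frn^+$ and $N^+_\ev$
smooth. Thus $\Lie\Gamma=\tg$. The product map
$N^-_\ev\times T\times N^+_\ev\to\Gamma_\ev$ has a smooth source and a
bijective differential at the identity. Hence
$\dim\Gamma_\ev\geq\dim\Lie\Gamma_\ev$, and $\Gamma_\ev$ is smooth.
\end{proof}

It remains to discard the scalars and the extra connected components.

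\begin{lemma}\label{le:component}
Let $A'$ be a torsion free Hopf superalgebra of countable rank over
$\cO$, with a coquasitriangular structure congruent to
$\varepsilon\otimes\varepsilon$. Assume that $A'/\pi A'=k[\Gamma']$ for
an algebraic supergroup $\Gamma'$. Then the identity component of
$\Gamma'$ has a braided lift.
\end{lemma}
\begin{proof}
Let $\hat A$ be the $\pi$-adic completion of $A'$, and lift the
idempotent of the identity component to an even idempotent
$e\in\hat A$. The direct summands $e\hat A(1-e)$ and $(1-e)\hat Ae$ vanish
modulo $\pi$, so they are zero and $e$ is central. In the same way, any
identity between idempotents of $\hat A$ or of
$\hat A\mathbin{\hat\otimes}\hat A$ that holds modulo $\pi$ holds
exactly. Thus $\Delta(1-e)(e\otimes e)=0$, $S(e)=e$ and
$\varepsilon(e)=1$, so that $e\hat A$ is a complete Hopf quotient of
$\hat A$. The functionals $\mathbf r(1-e,\cdot)$ and
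$\mathbf r(\cdot,1-e)$ are idempotent for the convolution and divisible
by $\pi$. Hence they vanish, and $\mathbf r$ descends to $e\hat A$.

Let $\cA$ consist of the $x\in e\hat A$ such that $\pi^jx$ lies in the
image of $A'$ for some $j$. It is a dense pure subalgebra, so
$\cA/\pi\cA$ is the coordinate ring of the identity component. It is
torsion free of countable rank and has no nonzero divisible submodule.
Hence it is free, because $\cO$ is complete \cite[Theorem 20]{Kap}. Then
$\cA\otimes\cA$ is pure in its completion, and so
$\Delta(\cA)\subseteq\cA\otimes\cA$. Clearly $S(\cA)\subseteq\cA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The equivalence of (a) and (b) is Proposition \ref{pr:casimir}. Give
$t^{(j)}$ the degree $(-1)^j$. The relations are homogeneous, so $A$ is
$\bZ$-graded, and modulo $\pi$ this grading comes from the central
subgroup of scalars $\bG_m\subseteq T$. The component $A_0$ is a Hopf
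subalgebra and a direct summand, and $A_0/\pi A_0=k[\Gamma/\bG_m]$. By
Lemma \ref{le:component}, the identity component $G$ of $\Gamma/\bG_m$
has a braided lift.

By Theorem \ref{th:Gamma}, $\Lie G=\tg/kd=\frg$ and $G_\ev$ is smooth. The
split torus $T/\bG_m$ has character group $Q$, and it is maximal because
its fixed subalgebra in $\frg$ is $\frt/kd$. The Lie algebra of the
unipotent radical of $G_\ev$ is a graded ideal of $\frg_{\bar0}$ that
meets $\frt/kd$ trivially. It contains no root vector either: for an even
root $\gamma$, $[e_\gamma,f_\gamma]$ is a nonzero multiple of $h_\gamma$,
and $h_\gamma(\gamma)\neq0$. Hence $G_\ev$ is reductive.
\end{proof}

\begin{corollary}\label{co:category}
The $\cA$-comodules that are free of finite rank over $\cO$ form a rigid
braided category, and reduction modulo $\pi$ is a braided functor to the
representations of $G$. Every finite dimensional representation of $G$ is
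a subrepresentation of such a reduction.
\end{corollary}
\begin{proof}
Only the last assertion needs a proof. A finite dimensional
representation embeds in a finite sum of copies of $k[G]$, up to parity.
Any finite subset of $\cA$ lies in a finite dimensional subcomodule of
$\cA\otimes\bK$. The intersection of this subcomodule with $\cA$ is pure
and free of finite rank, so its reduction embeds in $k[G]$.
\end{proof}

The lattice $\cN$ in the proof of Theorem \ref{th:Gamma} also gives a
meaning in characteristic $p$ to the three algebras $Z$, $\tB$ and $\cB$.

\begin{corollary}\label{co:center}
Put $Z_\cO=Z\cap\cN$. Then $Z_\cO$, $\cN$ and $\cN/\cN Z_\cO^+$ are free
$\cO$-forms of $Z$, $\tB$ and $\cB$. Their reductions are, respectively,
the coordinate rings of the Frobenius twist of $N^-_\ev$, of $N^-$, and
of the Frobenius kernel of $N^-$. The last one is dual to the restricted
enveloping algebra of $\frn^-$.
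\end{corollary}
\begin{proof}
As $Z_\cO$ is pure in $\cN$, its reduction $\bar Z$ is a Hopf subalgebra
of $k[N^-]$, with degrees in $pQ$. No root lies in $pQ$, so $\frn^-$ pairs
trivially with $\bar Z$, and the left invariant derivations annihilate
$\bar Z$. These derivations span all the derivations of the free
supercommutative algebra $k[N^-]$. Hence $\bar Z$ is contained in the
subalgebra generated by the $p^{\text{th}}$ powers of the even
generators. The two algebras have the same Hilbert series, so they
coincide. Consequently the reduction of $\cN/\cN Z_\cO^+$ is the
coordinate ring of the Frobenius kernel. This has the Hilbert series of
$\cB$, which is the generic fibre, and so $\cN/\cN Z_\cO^+$ is free.
\end{proof}

\bigskip

\section{The extended Freudenthal Magic Square}

In this section $p=3$. In \cite[\S 5]{CE} each of the eleven Lie
superalgebras $\frg(S,S')$ is graded by a lattice, and its roots and a
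set of simple roots are listed. The lattice has one generator
$\epsilon_i$ for each copy of the two dimensional module $V$ (written
$\epsilon$ in \S 5.11), and two further generators in four of the cases.
Define a $k$-valued form on it as follows:
\begin{itemize}
\item The generators attached to the copies of $V$ are orthonormal, and
orthogonal to the further generators.
\item If $S=S_2$ (\S\S 5.6 and 5.11), then $(\delta_a,\delta_b)=-1$ for
all $a,b\in\{1,2\}$.
\item For $\frg(S_{1,2},S_{1,2})$ and $\frg(S_1,S_{1,2})$ (\S\S 5.7 and
5.8), $(\epsilon,\epsilon)=-1$ and $\delta$ is in the radical.
\end{itemize}
Let $B$ be the Gram matrix of the simple roots, and $\tau$ the set of the
odd ones.

For each simple root $\alpha_i$, the element $[E_i,F_i]$ of \cite{CE} is
a nonzero multiple of $(\alpha_i,\cdot)$. In the four special cases this
is read off from the elements $H_i$ given there. In the other seven, the
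bracket of opposite root vectors is a nonzero multiple of $h_i$ for the
root $2\epsilon_i$, and of $\sum\pm h_i$ for the root
$\sum\pm\epsilon_i$, by the formula for the maps
$\varphi_{\sigma,\sigma}$ in \cite[\S 4]{CE}. Thus $B$ is the Cartan
matrix of $\frg(S,S')$, up to a rescaling of its rows, and it is
indecomposable.

The simple roots span a sublattice whose index is a power of $2$. Hence
$B$ has corank $1$ in the four special cases and is regular in the other
seven. Each even root has one of the following forms, in which the signs
are arbitrary and the indices are distinct:
\begin{itemize}
\item $\pm2\epsilon_i$, $\pm\epsilon_i\pm\epsilon_j$ or
$\pm\epsilon_i\pm\epsilon_j\pm\epsilon_l\pm\epsilon_m$, of norms $1$, $-1$
and $1$;
\item $\pm\delta'$ or $\pm\delta'\pm\epsilon_i\pm\epsilon_j$, with
$\delta'\in\{\delta_1,\delta_2,\delta_1+\delta_2\}$, of norms $-1$ and $1$;
\item $\pm2\epsilon$ or $\pm\epsilon_1\pm\epsilon_2\pm2\epsilon$, in
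\S\S 5.7 and 5.8, of norms $-1$ and $1$.
\end{itemize}
So condition (a) holds in all the cases, and Theorem \ref{th:main} gives:

\begin{theorem}\label{th:square}
For each of the eleven Lie superalgebras $\frg(S,S')$ in the extended
Freudenthal Magic Square, the corresponding supergroup $G$ over
$\mathbb F_3$ has a braided lift to $\bZ_3[\zeta]$, where $\zeta$ is a
primitive cube root of unity.
\end{theorem}

Here $\Lie G=\frg(S,S')$, except for $\frg(S_1,S_{1,2})$ and
$\frg(S_{1,2},S_{1,2})$, which are the derived superalgebras of $\Lie G$
and have codimension $1$ in it. Table \ref{ta:summary} shows the type of
the semisimple part of $G_\ev$ and the dimension of the Nichols algebra
$\cB$. By Corollary \ref{co:center} this dimension is $3^a2^b$, where $a$
and $b$ are the numbers of positive even and odd roots.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|ll|ll}
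 &\multicolumn{2}{c|}{$S_{1,2}$}&\multicolumn{2}{c}{$S_{4,2}$}\\ \hline
$S_1$&$A_1+A_1$&$3^{2}\,2^{4}$&$C_3$&$3^{9}\,2^{7}$\\
$S_2$&$A_2+A_1$&$3^{4}\,2^{7}$&$A_5$&$3^{15}\,2^{10}$\\
$S_4$&$C_3+A_1$&$3^{10}\,2^{13}$&$D_6$&$3^{30}\,2^{16}$\\
$S_8$&$F_4+A_1$&$3^{25}\,2^{25}$&$E_7$&$3^{63}\,2^{28}$\\ \hline
$S_{1,2}$&$B_3$&$3^{9}\,2^{8}$&$C_4$&$3^{16}\,2^{20}$\\
$S_{4,2}$& & &$B_6$&$3^{36}\,2^{32}$
\end{tabular}
\medskip
\caption{Even parts and Nichols algebras}\label{ta:summary}
\end{table}

\begin{example}
For $\frg(S_8,S_{4,2})$, the group $G_\ev$ is simply connected of type
$E_7$ and the odd part of $\Lie G$ is its $56$-dimensional module. The
diagram of $\cB$ has the shape of the Dynkin diagram of $E_7$, with
$q_{ii}=\zeta$ for $i\leq5$ and $q_{66}=q_{77}=-1$. On its edges
$q_{ij}q_{ji}=\zeta^{-1}$, except for $q_{67}q_{76}=\zeta$. The generic
fibre of $\cA$ is a quantum supergroup of characteristic $0$ which
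deforms a supergroup of dimension $(133,56)$, although no simple Lie
superalgebra of characteristic $0$ has even part $E_7$ and nonzero odd
part.
\end{example}

\begin{remark}
Theorem \ref{th:main} applies as well to the exceptional Lie
superalgebras $\mathfrak{el}(5;3)$, $\mathfrak{el}(5;5)$ and
$\mathfrak{brj}(2;5)$ of \cite{BGL}, since the diagrams attached to them
in \cite{AA} have the form required in (b), with $p=3$, $5$ and $5$
respectively.
\end{remark}

\end{document}
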